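\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assume}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\title{A short proof of well posedness and regularity for a diffusion-growth-fragmentation equation in a chemostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
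\maketitle

\begin{abstract}
Tchouanti proved that a degenerate diffusion-growth-fragmentation equation coupled with a resource has a unique measure solution, that this solution is the limit of an individual-based model, and that at positive times it is a function with some Besov regularity. We give a shorter proof. Both of the known uniqueness theorems are deduced from one elementary $L^1$ inequality for a damped primitive of the solution, with no backward equation and no regularity theory for the trait semi-group. The density is obtained from one exponential test function and one Gaussian integration by parts. The hypotheses are weaker than the original ones, and the Besov exponent increases from $(5-2\sqrt6)/3\approx0.034$ to $1/7$.
\medskip

\noindent\textbf{keywords} Diffusion-growth-fragmentation $\cdot$ Chemostat $\cdot$ Degenerate Fokker--Planck equation $\cdot$ Yamada--Watanabe kernel $\cdot$ Besov regularity.
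\end{abstract}

\section{Introduction}

Consider bacteria in a chemostat, each carrying a trait $x\ge0$ that diffuses during the life of the cell and is shared out at division. In the model of Tchouanti \cite{T}, the trait distribution $u_t$ and the resource concentration $R_t$ satisfy
\begin{equation}\label{PDE}
\left\{\begin{aligned}
&\partial_tu_t=\partial_x^2\big(D(x,R_t)u_t\big)-\partial_x\big(\zeta(x,R_t)u_t\big)+\iG^{*}\big[b(\cdot,R_t)u_t\big]-d(x)u_t,\qquad x>0,\\
&\dot R_t=r_{in}-R_t-\int_0^\infty\chi(x,R_t)u_t(x)\,dx,
\end{aligned}\right.
\end{equation}
with zero flux at $x=0$. Here $\iG^*$ is the transpose of
\[
\iG[f](x)=-f(x)+2\int_0^1f(\alpha x)M(d\alpha),
\]
where the law $M$ on $(0,1)$ is invariant under $\alpha\mapsto1-\alpha$. The initial population is any finite measure, and $D$ vanishes at the origin. The main theorem of \cite{T}, Theorem 4.1 there, says that \eqref{PDE} has exactly one weak solution, that it is a function at positive times, that it is characterized by a mild system, and that $D^{1/2}u_t$ lies in a Besov space. It incorporates an existence theorem and two uniqueness theorems \cite[Theorems 2.1, 3.1, 3.3]{T}. We prove all four statements, and use no result of \cite{T}.

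Uniqueness is obtained in \cite{T} by duality, following Fontbona and M\'el\'eard \cite{FoM}; see Manita, Romanov and Shaposhnikov \cite{MRS} for duality methods in general non-linear Fokker--Planck equations. Two separate arguments are needed. If $D$ is independent of the resource, the trait semi-group is estimated through couplings and local times. Otherwise a classical solution of the degenerate backward equation is built from the differentiated equation, parabolic theory on bounded intervals and Feynman--Kac formulas. We keep the two distances of \cite{T}, up to equivalence, but work on the forward equation only. If $\mu$ is the difference of two solutions, these distances are the $L^1$ norms of $(I+\partial_x)^{-1}\mu$ and $(I+\partial_x)^{-2}\mu$. The first norm is estimated by an integration by parts. The operator $(I+\partial_x)^{-1}$ turns a Fokker--Planck equation into another one, so the estimate of the second norm is a corollary.

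The tools in this argument are classical. Mollifying an equation and controlling the commutators is the method of DiPerna and Lions \cite{DL}. It was carried over to Fokker--Planck equations by Le Bris and Lions \cite{LL}; see Li and Mu \cite{LM} for recent results. That theory deals with function solutions and Sobolev regularity of $D^{1/2}$. To treat measures and a merely Lipschitz $D$, we take as mollifier the kernel that Yamada and Watanabe \cite{YW} introduced for pathwise uniqueness. Applying a resolvent to the difference of two solutions goes back to Brezis and Crandall \cite{BC}, and passing to a primitive is customary in dimension one, see for instance \cite{BKS}.

For the density we keep the plan of \cite{T}: the law of one trait has no atom at $0$ and is regular elsewhere, and the mild formulation passes this on to the population. The atom is excluded in \cite{T} by preservation of convexity, comparison theorems, self-similarity and local times. We use instead the exponential test function familiar from Feller's square-root diffusion \cite{F}. Away from $0$ we freeze the diffusion coefficient on a short time interval, as \cite{T} does. This idea is due to Fournier and Printems \cite{FP}, and its Besov form to Debussche and Romito \cite{DR,R}; see also \cite{BaC}. Our contribution to that step is only to shorten it.

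Section 2 describes the stochastic model and states the existence theorem, whose proof follows the standard scheme of \cite{FM,CM} and is given in Appendix \ref{appA}. Section 3 proves uniqueness. Section 4 treats the density and ends with the main result, Theorem \ref{main}. Apart from basic stochastic calculus, the outside results we rely on are the Yamada--Watanabe theorem and Jakubowski's tightness criterion. Each is stated where it is used.

\paragraph{Notations}
\begin{itemize}
\item $\iM_F(\R_+)$ is the set of finite non-negative measures on $\R_+=[0,\infty)$, with the weak topology.
\item $\|\cdot\|$ is the total variation norm of a signed measure on $\R$, hence the $L^1$ norm of a function. Measures and densities on $\R_+$ are extended to $\R$ by zero. Coefficients are extended to $x<0$ by their value at $x=0$. A prime, or $\partial$, is a derivative in $x$.
\item $W^{k,\infty}$ is the space of functions on $\R_+$ whose weak derivatives of order $0,\dots,k$ are bounded.
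\item For $0<\lambda<1$ and $\Delta_hf=f(\cdot-h)-f$, the Besov norm is
\[
\|f\|_{\iB^\lambda_{1,\infty}}=\|f\|+\sup_{0<h\le1}h^{-\lambda}\|\Delta_hf\| .
\]
It is taken on $\R$, so it controls the norm on $(0,\infty)$, and it is non-decreasing in $\lambda$.
\item The horizon $T>0$ is fixed, families indexed by $t\in[0,T]$ are measurable in $t$, and $C$ denotes various finite constants.
\end{itemize}

\section{The individual-based model and its large population limit}

\subsection{Description of the model}

Let $r_{in}>0$, $R_0\ge0$, $\bar R=r_{in}\vee R_0$ and $\nu_0\in\iM_F(\R_+)$. The following hypotheses, which are those of \cite[Assumption 2.1]{T}, are in force throughout.

\begin{assume}\label{ass}\leavevmode
\begin{itemize}
\item[\textup{(A.1)}] $\zeta,D,b,d,\chi$ have a common Lipschitz constant $\ell>0$ on $\R_+\times[0,\bar R]$.
\item[\textup{(A.2)}] $b,d,\chi$ are bounded and non-negative, and $\chi(\cdot,0)=0$.
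\item[\textup{(A.3)}] $D\ge0$, and $D(0,r)=0<\zeta(0,r)$ for every $r\in[0,\bar R]$.
\end{itemize}
\end{assume}

\noindent Set
\[
L_rf=\zeta(\cdot,r)f'+D(\cdot,r)f'',\qquad Q_rf=b(\cdot,r)\,\iG[f]-d\,f .
\]
The transpose $Q_r^*$ is a bounded operator on signed measures on $\R_+$, and it is Lipschitz in $r$ for the operator norm. A \emph{weak solution} of \eqref{PDE} consists of signed measures $\nu_t$ on $\R_+$ with $\sup_t\|\nu_t\|<\infty$ and a path $R:[0,T]\to[0,\bar R]$ such that, for all $t\le T$ and $f\in\iC^2_c(\R_+)$,
\begin{align}
\langle\nu_t,f\rangle&=\langle\nu_0,f\rangle+\int_0^t\langle\nu_s,L_{R_s}f+Q_{R_s}f\rangle\,ds,\label{weak}\\
R_t&=R_0+\int_0^t\big\{r_{in}-R_s-\langle\nu_s,\chi(\cdot,R_s)\rangle\big\}\,ds.\label{res}
\end{align}
This is the formulation of \cite{T}, except that we require neither positivity nor weak continuity of $\nu$. The test functions need not vanish at $0$, so \eqref{weak} is an identity between distributions on the whole line. Since $\chi(x,r)\le\ell r$, equation \eqref{res} gives $\dot R\ge r_{in}-CR$. Hence
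\begin{equation}\label{Rreg}
R\text{ is Lipschitz on }[0,T]\text{ and positive on }(0,T].
\end{equation}

In the individual-based model, $\nu^K_t=K^{-1}\sum_i\delta_{X^i_t}$, where the sum is over the living cells and $K$ runs through a sequence tending to infinity. The resource $R^K$ solves \eqref{res} with $\nu^K$ in place of $\nu$. The traits are driven by independent Brownian motions:
\[
dX^i_t=\zeta(X^i_t,R^K_t)\,dt+\sqrt{2D(X^i_t,R^K_t)}\,dW^i_t .
\]
A cell of trait $x$ is removed at rate $d(x)$. At rate $b(x,R^K_t)$ it is replaced by two cells of traits $\alpha x$ and $(1-\alpha)x$, with $\alpha$ drawn from $M$. The process is built jump by jump as in \cite{FM,CM}. Between jumps it is a finite system with continuous coefficients of linear growth, which has a weak solution, and any choice of solution will do below. The traits stay in $\R_+$, because on $x<0$ they would have positive drift and no noise. The sign of its drift keeps $R^K$ in $[0,\bar R]$.

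\subsection{Large population limit and existence}

\begin{theorem}\label{exist}
Suppose that $\sup_K\E\langle\nu^K_0,1\rangle<\infty$ and that $\nu_0^K\to\nu_0$ in law. Then the laws of $(\nu^K,R^K)$ are tight on $\D([0,T],\iM_F(\R_+)\times\R)$. Every limit law is carried by continuous non-negative weak solutions that satisfy
\begin{equation}\label{mom}
\sup_{t\le T}\langle\nu_t,1+x\rangle\le C\langle\nu_0,1+x\rangle\in[0,\infty].
\end{equation}
In particular, such a solution exists for every $(\nu_0,R_0)$.
\end{theorem}

\noindent The proof is in Appendix \ref{appA}.

\section{Uniqueness of the weak solution}

Evolution equations in this section are understood as in \eqref{weak}: they are tested against $\iC_c^\infty(\R)$ and integrated over $[0,t]$, for every $t\le T$.

\subsection{Damped primitives}

Let $J$ be convolution with $e^{-x}1_{\{x>0\}}$. On distributions supported in $\R_+$, it is the inverse of $I+\partial$. For such a distribution $F$ and $k=1,2$, set
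\[
\|F\|_{-k}=\|J^kF\|\in[0,\infty].
\]
We need three facts about a finite signed measure $\mu$ on $\R_+$. First, $\|J\mu\|\le\|\mu\|$ and $\partial J=J\partial=I-J$. Thus $J\mu$ is an integrable function of bounded variation, and
\begin{equation}\label{J1}
\|\partial^j\mu\|_{-k}\le2^j\|\mu\|,\qquad 0\le j\le k.
\end{equation}
Second, for a Lipschitz function $g$ the product rule gives $(I+\partial)(gJ\mu)=g\mu+g'J\mu$, that is,
\begin{equation}\label{J2}
J(g\mu)=gJ\mu-J(g'J\mu).
\end{equation}
Third, the transpose $J^*\psi(x)=\int_0^\infty e^{-y}\psi(x+y)\,dy$ is an isomorphism from $W^{j,\infty}$ onto $W^{j+1,\infty}$ for every $j\ge0$, with inverse $I-\partial$. Therefore
\begin{equation}\label{J3}
C^{-1}\|\mu\|_{-k}\le\sup\big\{\langle\mu,\phi\rangle:\ \|\phi\|_{W^{k,\infty}}\le1\big\}\le C\|\mu\|_{-k}.
\end{equation}

\subsection{A linear estimate}

Let $a_t(x)\ge0$ and $c_t(x)$ be Borel functions, Lipschitz in $x$ and bounded at $x=0$, both uniformly in $t$.

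\begin{lemma}\label{L1}
Let $w_t$ be functions and $G_t$ signed measures on $\R$, with $\|w_t\|+\|w_t'\|+\|G_t\|$ bounded in $t$. If
\[
\partial_tw=(aw')'-cw'+G,\qquad w_0=0,
\]
then $\|w_t\|\le\int_0^t\big(\|c'_s\|_\infty\|w_s\|+\|G_s\|\big)\,ds$.
\end{lemma}

\begin{proof}
Let $0<\eps<1$. Since $\int_0^\eps dz/z=\infty$, there is a smooth probability density $\rho$ supported in $(0,\eps)$ with $z\rho(z)\le\eps$. Put $v=\rho*w$ and, for $g=a$ or $g=c$,
\[
e_g(x)=\rho*(gw')(x)-g(x)v'(x)=\int\big(g(y)-g(x)\big)\rho(x-y)\,w'(dy).
\]
Both the supremum and the integral of $z\rho(z)$ are at most $\eps$, and $g$ is Lipschitz. Hence $\|e_g\|_\infty+\|e_g\|\le C\eps$. The mollified equation is
\[
\partial_tv=(av'+e_a)'-cv'-e_c+\rho*G .
\]
Let $\beta(z)=\sqrt{z^2+\eps}-\sqrt\eps$, so that $0\le\beta(z)\le|z|$, $|\beta'|\le1$ and $0\le\beta''\le\eps^{-1/2}$. Multiply the equation by $\beta'(v)$ and integrate by parts in $x$. Dropping the term $-\int\beta''(v)\,a\,|v'|^2\le0$, we get
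\begin{align*}
\int\beta(v_t)\,dx&\le\int_0^t\!\!\int\Big\{-\beta''(v)\,v'e_a+c'\beta(v)+\beta'(v)(\rho*G-e_c)\Big\}\,dx\,ds\\
&\le C\sqrt\eps+\int_0^t\big(\|c_s'\|_\infty\|w_s\|+\|G_s\|\big)\,ds,
\end{align*}
because $\|v\|\le\|w\|$ and $\|v'\|\le\|w'\|$. To justify the integration by parts, insert a cut-off $\theta(x/n)$ with $\theta\in\iC_c^\infty(\R,[0,1])$ equal to $1$ on $[-1,1]$. As $a$ and $c$ grow at most linearly, the extra terms are bounded by $C\int_0^t\int_{|x|\ge n}(|v|+|v'|+|e_a|)$, which tends to $0$ as $n\to\infty$.

Finally let $\eps\to0$. The function $w_t$ has bounded variation, so $\beta(v_t)\to|w_t|$ almost everywhere. Fatou's lemma concludes.
\end{proof}

\begin{prop}\label{lin}
Let $k\in\{1,2\}$. If $k=2$, assume also that $a'$ and $c'$ are Lipschitz on $\R_+$, uniformly in $t$. Let $\mu_t$ be signed measures and $F_t$ distributions, all supported in $\R_+$, with $\|\mu_t\|+\|F_t\|_{-k}$ bounded in $t$. If
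\begin{equation}\label{FP}
\partial_t\mu=(a\mu)''-(c\mu)'+F,\qquad\mu_0=0,
\end{equation}
then $\|\mu_t\|_{-k}\le C\int_0^t\|F_s\|_{-k}\,ds$.
\end{prop}

\begin{proof}
We may apply $J$ to \eqref{FP}, since for $\psi\in\iC_c^\infty(\R)$ the function $J^*\psi$ is smooth and vanishes for large $x$. By \eqref{J2} and $\partial J=I-J$, the function $w=J\mu$ satisfies
\begin{equation}\label{FPw}
\partial_tw=(aw)''-\big((c+a')w\big)'+H,\qquad H=(I-J)\big((a'+c')w\big)+JF .
\end{equation}

Let $k=1$. Equation \eqref{FPw} reads $\partial_tw=(aw')'-cw'+G$ with $G=H-c'w$, and $\|G\|\le C\|w\|+\|F\|_{-1}$. Since $\|w\|=\|\mu\|_{-1}$, Lemma \ref{L1} and Gronwall's lemma give the claim.

Let $k=2$. Now $c+a'$ is Lipschitz on $\R_+$, so \eqref{FPw} is itself of the form \eqref{FP}. Moreover $a'+c'\in W^{1,\infty}$, so $\|H\|_{-1}\le C\|w\|_{-1}+\|F\|_{-2}$ by \eqref{J3}. The case $k=1$ yields
\[
\|w_t\|_{-1}\le C\int_0^t\big(\|w_s\|_{-1}+\|F_s\|_{-2}\big)\,ds .
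\]
Since $\|w\|_{-1}=\|\mu\|_{-2}$, Gronwall's lemma concludes again.
\end{proof}

\subsection{The two cases of uniqueness}

\begin{assume}\label{assU}
At least one of the following holds.
\begin{itemize}
\item[\textup{(U.1)}] $D$ does not depend on $r$.
\item[\textup{(U.2)}] $\zeta',D',b',d',\chi'$ are Lipschitz in $x\in\R_+$, uniformly in $r$.
\end{itemize}
\end{assume}

\noindent Case (U.1) is the setting of \cite[Theorem 3.1]{T}. Case (U.2) contains the setting of \cite[Theorem 3.3]{T}, which also asks for continuous second derivatives and for $D>0$ when $x,r>0$.

\begin{theorem}\label{uniq}
Under Assumptions \ref{ass} and \ref{assU}, there is exactly one weak solution starting from $(\nu_0,R_0)$. It is continuous and non-negative, it satisfies \eqref{mom}, and the processes of Theorem \ref{exist} converge to it in law.
\end{theorem}

\begin{proof}
By Theorem \ref{exist}, only uniqueness has to be shown. Take $k=1$ under (U.1) and $k=2$ under (U.2). Let $(\nu,R)$ and $(\tilde\nu,\tilde R)$ be two solutions, and write $\delta g=g(\cdot,R_t)-g(\cdot,\tilde R_t)$. Then $\mu=\nu-\tilde\nu$ solves \eqref{FP} with $a_t=D(\cdot,R_t)$, $c_t=\zeta(\cdot,R_t)$ and
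\[
F_t=Q^*_{R_t}\mu_t+(Q^*_{R_t}-Q^*_{\tilde R_t})\tilde\nu_t-(\delta\zeta\,\tilde\nu_t)'+(\delta D\,\tilde\nu_t)''.
\]
The functions $b,d,\chi$ are bounded in $W^{k,\infty}$ uniformly in $r$, and $\phi\mapsto\phi(\alpha\,\cdot)$ is a contraction of this space. So $Q_r$ is bounded on $W^{k,\infty}$, and \eqref{J3} gives
\[
\|Q_r^*\mu_t\|_{-k}+|\langle\mu_t,\chi(\cdot,r)\rangle|\le C\|\mu_t\|_{-k}.
\]
The other three terms of $F_t$ are derivatives of order $0$, $1$ and $2$ of measures of norm at most $C|R_t-\tilde R_t|$, and the last one vanishes when $k=1$. By \eqref{J1},
\[
\|F_t\|_{-k}\le Cz(t),\qquad\text{where }z(t)=\|\mu_t\|_{-k}+|R_t-\tilde R_t|.
\]
Proposition \ref{lin} and \eqref{res} now give $z(t)\le C\int_0^tz(s)\,ds$. As $z$ is bounded, $z=0$.
\end{proof}

\section{Existence and regularity of the density}

Of \cite[Assumption 4.1]{T} we keep only the following part.

\begin{assume}\label{assD}
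$D$ is positive on $(0,\infty)\times(0,\bar R]$.
\end{assume}

Fix a path $R:[0,T]\to[0,\bar R]$ satisfying \eqref{Rreg}, and put $\sigma_t(x)=\sqrt{2D(x,R_t)}$. Then
\begin{equation}\label{sig}
\sigma_t(x)^2\le Cx,\qquad|\sigma_t(x)-\sigma_s(y)|^2\le C\big(|x-y|+|t-s|\big),\qquad x,y\ge0.
\end{equation}
The Yamada--Watanabe theorem \cite{YW}, \cite[Chapter IV]{IW} concerns scalar equations with continuous coefficients whose drift is Lipschitz and whose noise coefficient is $\frac12$-H\"older in $x$, uniformly in time. It gives a unique strong solution from each starting point, and these solutions form a Markov family with Borel transition kernels. We apply it to
\[
dX_t=\zeta(X_t,R_t)\,dt+\sigma_t(X_t)\,dW_t,\qquad X_s=x\ge0,
\]
and denote the kernels by $P_{s,t}(x,dy)$. As in Section 2, $X$ stays non-negative. Gronwall's lemma and It\^o's isometry give
\begin{equation}\label{Xmom}
\E_{s,x}X_t\le C(1+x),\qquad\E_{s,x}|X_t-x|\le C(1+x)(t-s)^{1/2}.
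\end{equation}

\begin{lemma}\label{duh}
A family of signed measures $\nu_t$ on $\R_+$ with $\sup_t\|\nu_t\|<\infty$ satisfies \eqref{weak} if and only if
\begin{equation}\label{mild}
\nu_t=\nu_0P_{0,t}+\int_0^t(Q^*_{R_s}\nu_s)P_{s,t}\,ds,\qquad t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Call the right-hand side $\hat\nu_t$; its norm is bounded in $t$. For $f\in\iC_c^2(\R_+)$, It\^o's formula gives $P_{s,t}f=f+\int_s^tP_{s,\tau}L_{R_\tau}f\,d\tau$. By Fubini's theorem,
\[
\langle\hat\nu_t,f\rangle=\langle\nu_0,f\rangle+\int_0^t\big\{\langle\hat\nu_s,L_{R_s}f\rangle+\langle\nu_s,Q_{R_s}f\rangle\big\}\,ds .
\]
So $\nu=\hat\nu$ implies \eqref{weak}. Conversely, under \eqref{weak} the difference $\nu-\hat\nu$ solves \eqref{FP} with $F=0$. It vanishes by Proposition \ref{lin} with $k=1$.
\end{proof}

\begin{prop}\label{dens}
Under Assumptions \ref{ass} and \ref{assD}, for $0\le s<t\le T$ and $x\ge0$ the law $P_{s,t}(x,\cdot)$ has a density $p_{s,t}(x,\cdot)$, and
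\begin{equation}\label{besp}
\|\sigma_t\,p_{s,t}(x,\cdot)\|_{\iB^{1/7}_{1,\infty}}\le C(1+x)(t-s)^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: The origin carries no mass.} Let $\kappa=\min_r\zeta(0,r)>0$, so that $\zeta(y,r)\ge\kappa-\ell y$ and $D(y,r)\le\ell y$. For $\eta>0$, the function $q(\tau)=(e^{\ell(t+\eta-\tau)}-1)^{-1}$ solves $\dot q=\ell q+\ell q^2$ on $[s,t]$. Hence
\[
(\partial_\tau+L_{R_\tau})e^{-qy}=(-\dot qy-\zeta q+Dq^2)e^{-qy}\le-\kappa q\,e^{-qy},\qquad y\ge0.
\]
By It\^o's formula, $m(\tau)=\E_{s,x}e^{-q(\tau)X_\tau}$ satisfies $\dot m\le-\kappa qm$. Since $q(\tau)$ increases to a non-integrable function as $\eta\downarrow0$,
\[
\eP_{s,x}(X_t=0)\le m(t)\le\exp\Big(-\kappa\int_s^tq(\tau)\,d\tau\Big)\xrightarrow[\eta\to0]{}0 .
\]

\textbf{Step 2: Regularity away from the origin.} Let $0<h\le1$, and let $\Psi\in\iC^2(\R)$ satisfy
\begin{equation}\label{Psi}
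|\Psi|\le h,\qquad|\Psi'|\le1,\qquad|\Psi''|\le1/h.
\end{equation}
Let $0<\eps\le t-s$. Start $X$ from $y\ge0$ at time $t-\eps$, and set $Z=W_t-W_{t-\eps}$ and $Y=y+\sigma_t(y)Z$. By \eqref{sig} and \eqref{Xmom},
\begin{equation}\label{fr1}
\E|\sigma_\tau(X_\tau)-\sigma_t(y)|^2\le C(1+y)\eps^{1/2},\qquad t-\eps\le\tau\le t.
\end{equation}
The drift contributes at most $C(1+y)\eps$ to $\E|X_t-Y|$, so It\^o's isometry and \eqref{fr1} give
\begin{equation}\label{fr2}
\E|X_t-Y|\le C(1+y)\eps^{3/4}.
\end{equation}
Now take expectations in
\[
\sigma_t(X_t)\Psi'(X_t)=\big(\sigma_t(X_t)-\sigma_t(y)\big)\Psi'(X_t)+\sigma_t(y)\big(\Psi'(X_t)-\Psi'(Y)\big)+\sigma_t(y)\Psi'(Y).
\]
For the first term, use \eqref{fr1}. For the second, use $\sigma_t(y)\le Cy^{1/2}$, the bound $|\Psi'(z)-\Psi'(\tilde z)|\le(2|z-\tilde z|/h)^{1/2}$ and \eqref{fr2}. For the third, Gaussian integration by parts gives $\E[\sigma_t(y)\Psi'(Y)]=\eps^{-1}\E[Z\Psi(Y)]$. Altogether,
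\[
\big|\E_{t-\eps,y}[\sigma_t(X_t)\Psi'(X_t)]\big|\le C(1+y)\big(\eps^{1/4}+\eps^{3/8}h^{-1/2}+h\,\eps^{-1/2}\big).
\]
Choose $\eps=(t-s)h^{12/7}$. The Markov property at time $t-\eps$ and \eqref{Xmom} yield
\[
\big|\E_{s,x}[\sigma_t(X_t)\Psi'(X_t)]\big|\le C(1+x)(t-s)^{-1/2}h^{1/7}.
\]
Also $\E_{s,x}\sigma_t(X_t)\le C(1+x)$. By Lemma \ref{crit} in Appendix \ref{appB}, the measure $\sigma_t(y)P_{s,t}(x,dy)$ has a density whose Besov norm is bounded as in \eqref{besp}. Since $R_t>0$, we have $\sigma_t>0$ on $(0,\infty)$. With Step 1, this shows that $P_{s,t}(x,\cdot)$ is absolutely continuous on $\R_+$.
\end{proof}

We use the jointly Borel version $p^R_{s,t}(x,y)=\liminf_nnP_{s,t}(x,[y,y+1/n])$, where the superscript records the resource path. We can now prove the main result, which contains \cite[Theorem 4.1]{T}.

\begin{theorem}\label{main}
Under Assumptions \ref{ass}, \ref{assU} and \ref{assD}, let $(\nu,R)$ be the solution given by Theorem \ref{uniq}. For every $t\in(0,T]$, the measure $\nu_t$ has a density $u_t$. The pair $(u,R)$ is the only weak solution of \eqref{PDE} in $L^\infty((0,T],L^1(\R_+)\times\R)$ starting from $(\nu_0,R_0)$. In the same class, it is the only solution of the mild system formed by \eqref{res} and
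\begin{equation}\label{mildu}
u_t(y)=\langle\nu_0,p^R_{0,t}(\cdot,y)\rangle+\int_0^t\!\!\int_0^\infty\Big\{b(x,R_s)\,\iG[p^R_{s,t}(\cdot,y)](x)-d(x)\,p^R_{s,t}(x,y)\Big\}u_s(x)\,dx\,ds
\end{equation}
for all $t\in(0,T]$ and almost all $y>0$.

If moreover $\langle\nu_0,1+x\rangle<\infty$, then $u\in L^\infty\big((0,T],L^1(\R_+,(1+x)dx)\big)$ and, for every $\lambda\in(0,1/7]$,
\begin{equation}\label{besu}
\sup_{0<t\le T}t^{1/2}\big\|D^{1/2}(\cdot,R_t)\,u_t\big\|_{\iB^\lambda_{1,\infty}}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
The path $R$ satisfies \eqref{Rreg}, and $\nu$ satisfies \eqref{mild} by Lemma \ref{duh}. By Proposition \ref{dens} and Fubini's theorem, the right-hand side of \eqref{mild} is absolutely continuous for $t>0$. Written for densities, \eqref{mild} is \eqref{mildu}. The norms $\|u_t\|=\|\nu_t\|$ are bounded, and uniqueness among weak solutions is Theorem \ref{uniq}. Conversely, the resource path of any solution of the mild system satisfies \eqref{Rreg}. Such a solution is therefore a weak solution by Lemma \ref{duh}, and it equals $(u,R)$.

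Suppose that $\langle\nu_0,1+x\rangle<\infty$. The weighted $L^1$ bound is \eqref{mom}. Fragments are smaller than their parent, so
\[
\big\langle|Q_{R_s}^*\nu_s|,1+x\big\rangle\le\big(3\|b\|_\infty+\|d\|_\infty\big)\langle\nu_s,1+x\rangle\le C.
\]
Multiply \eqref{mild} by $\sigma_t$ and take the Besov norm inside the integrals. By \eqref{besp},
\[
\|\sigma_tu_t\|_{\iB^{1/7}_{1,\infty}}\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}\,ds\le Ct^{-1/2}.
\]
This is \eqref{besu} for $\lambda=1/7$, and the smaller exponents follow.
\end{proof}

\section*{Appendix}
\appendix

\section{Proof of Theorem \ref{exist}}\label{appA}

We use Jakubowski's criterion \cite[Theorem 3.1]{Ja}. A sequence of c\`adl\`ag processes $Z^K$ on $[0,T]$, with values in a Polish space, is tight if the following two conditions hold.
\begin{itemize}
\item[(i)] For each $\eta>0$, some compact set contains the whole path of $Z^K$ with probability at least $1-\eta$, for every $K$.
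\item[(ii)] The real processes $\Phi(Z^K)$ are tight for each $\Phi$ in a family of continuous functions that separates points and is closed under addition.
\end{itemize}

\paragraph{Step 1: Martingales.} The number of cells is dominated by a Yule process of rate $\|b\|_\infty$. So $m^K=\sup_{t\le T}\langle\nu^K_t,1\rangle$ satisfies $\sup_K\E\,m^K<\infty$. Let $f\in\iC^2(\R_+)$ be such that $|f|+(1+x)(|f'|+|f''|)$ is bounded. By It\^o's formula and the symmetry of $M$,
\begin{equation}\label{mart}
N^{K,f}_t=\langle\nu^K_t,f\rangle-\langle\nu^K_0,f\rangle-\int_0^t\langle\nu^K_s,L_{R^K_s}f+Q_{R^K_s}f\rangle\,ds
\end{equation}
is a local martingale. Each cell contributes to its bracket at a rate at most $K^{-2}\{2D|f'|^2+(9b+d)\|f\|_\infty^2\}$, so the bracket is at most $C_f\,m^K/K$. By Doob's inequality, $\sup_t|N^{K,f}_t|\to0$ in $L^2$.

\paragraph{Step 2: Tightness.} The paths $\langle\nu^K,f\rangle-N^{K,f}$ and $R^K$ have initial values and Lipschitz constants at most $C_f(1+m^K)$. By the Arzel\`a--Ascoli theorem and Step 1, (ii) holds for the functions $\Phi(\nu,r)=\langle\nu,f\rangle+\gamma r$ with $f\in\iC_c^2(\R_+)$ and $\gamma\in\R$, and the limits of $\Phi(\nu^K,R^K)$ are continuous.

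For (i), let $f_n(x)=(1+x)/(n+x)$ for $n\ge1$. This function is non-decreasing and concave, and $(1+x)f_n'\le f_n$. Hence $L_rf_n+Q_rf_n\le Cf_n$, with $C$ independent of $n$ and $r$. By \eqref{mart} and Gronwall's lemma,
\begin{equation}\label{tail}
\sup_{t\le T}\langle\nu_t^K,f_n\rangle\le e^{CT}\Big(\langle\nu_0^K,f_n\rangle+\sup_{t\le T}|N_t^{K,f_n}|\Big).
\end{equation}
As $K\to\infty$, the right-hand side tends in probability to $e^{CT}\langle\nu_0,f_n\rangle$, and this number tends to $0$ as $n\to\infty$. Moreover $f_n\ge1/2$ on $[n,\infty)$, and for each fixed $K$ the traits are almost surely bounded on $[0,T]$. Therefore $\sup_t\nu^K_t([n,\infty))\to0$ in probability as $n\to\infty$, uniformly in $K$. With the bound on $\E\,m^K$ and Prokhorov's theorem, this gives (i). The laws are thus tight, and their limits are carried by continuous paths.

\paragraph{Step 3: The limit.} Let $(\nu,R)$ be a limit in law along a subsequence, and let $f\in\iC_c^2(\R_+)$. The functions $L_rf+Q_rf$ and $\chi(\cdot,r)$ are bounded, continuous in $x$, and Lipschitz in $r$ uniformly in $x$. Consider the supremum over $t$ of the absolute difference between the two sides of \eqref{weak}, or of \eqref{res}. This functional of the path is continuous at every continuous path. It tends to $0$ in probability along $(\nu^K,R^K)$ by Step 1, so it vanishes almost surely at $(\nu,R)$. Letting $f$ range over a countable dense subset of $\iC_c^2(\R_+)$, we find that $(\nu,R)$ is almost surely a weak solution.

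In the same way, \eqref{tail} gives $\sup_t\langle\nu_t,f_n\rangle\le e^{CT}\langle\nu_0,f_n\rangle$. Since $nf_n\uparrow1+x$, we obtain \eqref{mom}. Finally, every $\nu_0\in\iM_F(\R_+)$ is a weak limit of deterministic measures of the form $K^{-1}\sum_i\delta_{x_i}$, which proves the last assertion. \qed

\section{A criterion for Besov regularity}\label{appB}

The next lemma is a first-order variant of the criterion of Debussche and Romito \cite{DR}, \cite[Lemma A.1]{R}, with a direct proof.

\begin{lemma}\label{crit}
Let $\mu$ be a finite measure on $\R$, $0<\lambda<1$ and $N\ge0$. Suppose that $|\langle\mu,\Psi'\rangle|\le Nh^\lambda$ whenever $0<h\le1$ and $\Psi\in\iC^2(\R)$ satisfies \eqref{Psi}. Then $\mu$ has a density, whose $\iB^\lambda_{1,\infty}$ norm is at most $\|\mu\|+C_\lambda N$.
\end{lemma}

\begin{proof}
Let $A_h$ be convolution with $h^{-1}1_{[0,h]}$. For a continuous $\phi$ with $|\phi|\le1$,
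\[
\langle\Delta_hA_h\mu,\phi\rangle=\langle\mu,\Psi'\rangle,\qquad\text{where }\Psi(x)=\frac1h\int_0^h\!\!\int_0^h\phi(x+y+z)\,dy\,dz .
\]
The function $\Psi/4$ satisfies \eqref{Psi}, so $\|\Delta_hA_h\mu\|\le4Nh^\lambda$. Now $A_{2h}-A_h=\frac12\Delta_hA_h$. Summing over the scales $h/2,h/4,\dots$ shows that $A_{2^{-n}h}\mu$ converges in $L^1$ as $n\to\infty$. Its weak limit is $\mu$, so $\mu\in L^1$ and $\|\mu-A_h\mu\|\le C_\lambda Nh^\lambda$. Finally,
\[
\|\Delta_h\mu\|\le\|\Delta_hA_h\mu\|+2\|\mu-A_h\mu\|\le C_\lambda Nh^\lambda.\qedhere
\]
\end{proof}

\end{document}
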